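\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\al{\alpha}
\def\root{\varnothing}
\newcommand{\env}[1]{\left(#1\right)^{\sim}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Orders of Accumulation of Entropy on Manifolds: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of McGoff's theorem that every countable ordinal is the order of accumulation of entropy of a continuous surjection of any given compact manifold, and of a homeomorphism in dimension at least $2$. For a nonzero ordinal, the maximum of the residual entropy can be prescribed as well. The proof attaches an interval map to a weighted tree and reads the whole transfinite sequence of the map off the tree.
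\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper a dynamical system is a continuous surjection $f$ of a compact metrizable space, with finite topological entropy. The entropy $h(\mu)$ of an invariant measure is the limit of entropies $h_k(\mu)$ measured at finer and finer resolutions, and the convergence need not be uniform in $\mu$. The entropy structure of Downarowicz \cite{D} records the way in which uniformity fails. It gives rise to a non-decreasing transfinite sequence of functions $u_\gamma$ on the invariant measures. This sequence becomes constant at a countable ordinal $\al_0(f)$, the order of accumulation of entropy. By a theorem of Boyle and Downarowicz \cite{BD}, its final term is the residual entropy function, which measures the extra entropy needed in symbolic extensions of $f$.

Burguet and McGoff \cite{BM} realized every countable ordinal as an order of accumulation on the Cantor set, by way of a realization theorem of Downarowicz and Serafin \cite{DS}. McGoff \cite[Theorem 7.3]{McG} then did so on every compact manifold, by a homeomorphism when the dimension is at least $2$, and with $\|u_{\al_0}\|$ prescribed. His is the only proof for manifolds known to us. Our purpose is to give a simpler proof of that result, which is Theorem \ref{main} below. From the theory of entropy structures we use only the four general properties listed in Fact \ref{ES}.

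We keep the basic operation of \cite{McG}, which goes back to \cite[Appendix C]{BFF}: periodic orbits are blown up and new dynamics is sewn in. Three changes shorten the argument.
\begin{enumerate}
\item We operate on all orientation-reversing orbits of the relevant prime periods, and not on a sequence of orbits tending to one measure. Every $u_\gamma$ is then an affine function given by an explicit formula (Proposition \ref{formula}). This single computation replaces the Embedding Lemma, the bookkeeping of totally ergodic measures, and the separate computations for different kinds of ordinals in \cite{McG}.
\item We do not build a given ordinal from its Cantor normal form. We show only that the orders of weighted trees are unbounded. Passing to a minimal subtree then yields every successor ordinal, and a union yields every ordinal. No ordinal arithmetic is needed.
\item We work only on the interval. Homeomorphisms in all higher dimensions are obtained at once as natural extensions.
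\end{enumerate}

Several further ideas are borrowed. Small horseshoes along periodic orbits were combined with concavity to bound residual entropy from below by Downarowicz and Newhouse \cite{DN}. Transfinite sequences on countable compact spaces were studied in \cite{BM}. The grafting in Lemma \ref{slow} is a relative of the product construction there and of \cite[Lemma 5.5]{McG}, and it resembles the repeated averages of \cite{AMT}. The passage to higher dimensions is the method of Barge and Martin \cite{BaM}. It rests on a theorem of Brown \cite{Br}, for which we include a short proof after Ancel \cite{An}.

Section \ref{background} collects background, and Section \ref{trees} introduces weighted trees. In Section \ref{sew} we construct the interval map of a tree, and in Section \ref{computation} we compute its transfinite sequence. Section \ref{induction}, which involves no dynamics, produces trees of every order. The main results are deduced in Section \ref{results}.

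\section{Background}\label{background}

\subsection{Measures and upper semi-continuity}
Let $(X,f)$ be a dynamical system. For a Borel set $Y\subset X$, we write $M(Y,f)$ for the set of invariant Borel probability measures carried by $Y$, with the weak* topology. The entropy $h(\mu)$ and the entropy $h(\mu,\xi)$ of a finite Borel partition $\xi$ are harmonic: their values at $\mu$ are the averages of their values over the ergodic decomposition of $\mu$.

For a bounded function $\varphi$ on a compact metrizable space, $\|\varphi\|$ is the supremum norm, and $\widetilde\varphi$ or $\env{\varphi}$ is the least upper semi-continuous (u.s.c.) function above $\varphi$. On $M(X,f)$, the envelope of a concave function is concave. By Jensen's inequality, the value at $\mu$ of a bounded concave u.s.c.\ function is at least its average over the ergodic decomposition of $\mu$.

\subsection{Entropy structure}
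An entropy structure is a sequence of functions $0\le h_1\le h_2\le\cdots$ on $M(X,f)$ that converges to $h$ and belongs to a certain distinguished class \cite{D}. Put $\tau_k=h-h_k$. The \textbf{transfinite sequence} of $f$ is defined by $u_0=0$ and
\[
u_{\gamma+1}=\lim_{k\to\infty}\env{u_\gamma+\tau_k},
\qquad
u_\gamma=\Bigl(\sup_{\beta<\gamma}u_\beta\Bigr)^{\sim}\quad\text{for limit }\gamma .
\]
These functions will be bounded in all our examples. The \textbf{order of accumulation} $\al_0(f)$ is the least $\al$ with $u_{\al+1}=u_\al$.

The following properties are standard. See \cite{D}, and \cite{Bur,Dbook} for non-invertible maps.

\begin{fact}\label{ES}
\
\begin{enumerate}
\item The transfinite sequence does not depend on the choice of entropy structure.
\item Let $(\xi_k)$ be finite Borel partitions, each refining the previous one, with diameters tending to $0$ and with boundaries that are null for all invariant measures. Then $h_k=h(\cdot,\xi_k)$ is an entropy structure.
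\item If a factor map preserves the entropy of every invariant measure, then entropy structures of the factor lift to entropy structures of the extension.
\item There is an entropy structure consisting of affine functions whose restriction to $M(\Lambda,f)$ is an entropy structure for $f|_\Lambda$, for every closed set $\Lambda$ with $f(\Lambda)=\Lambda$.
\end{enumerate}
\end{fact}

In (4) one takes the structure that \cite{D} defines by finite families of continuous functions, and restricts these functions to $\Lambda$.

The \textbf{natural extension} of $f$ is the homeomorphism $(x_0,x_1,\dots)\mapsto(f(x_0),x_0,x_1,\dots)$ of
\[
\widehat X=\{(x_0,x_1,\dots): f(x_{n+1})=x_n\text{ for all }n\}.
\]
Projection to $x_0$ induces an entropy-preserving affine homeomorphism between the spaces of invariant measures. By Fact \ref{ES}(3), the natural extension therefore has the same $\al_0$ and the same norms $\|u_\gamma\|$ as $f$.

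\section{Weighted trees}\label{trees}

A \textbf{tree} is a non-empty set $T$ of finite sequences in $\N=\{1,2,\dots\}$ that is closed under taking initial segments and has no infinite branch. Its root is the empty sequence $\root$. The children of $v$ are the nodes $vn\in T$ with $n\in\N$, and a leaf is a node with no children. Since there is no infinite branch, we may use induction and recursion \emph{from the leaves}, treating a node after all of its children.

Let $T_v$ be the set of nodes that extend $v$, including $v$ itself. We give $T$ the topology generated by the sets $T_v$ and their complements. Then $T_v$ is the one-point compactification of the disjoint union of the sets $T_{vn}$, with $v$ as the added point. By induction from the leaves, $T$ is compact and metrizable. For $\varphi:T\to[0,\infty]$ put
\[
L\varphi(v)=\limsup_{n\to\infty}\ \sup_{w\in T_{vn}}\varphi(w),
\]
where the supremum is $0$ if $vn\notin T$. Thus $\widetilde\varphi=\max(\varphi,L\varphi)$.

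\begin{defn}
A \textbf{weighted tree} is a tree $T$ with a bounded function $c:T\to[0,\infty)$. Its transfinite sequence is defined by $r_0=0$ and
\[
r_{\gamma+1}=\max\bigl(r_\gamma,\,L(r_\gamma+c)\bigr),
\qquad
r_\gamma=\Bigl(\sup_{\beta<\gamma}r_\beta\Bigr)^{\sim}\quad\text{for limit }\gamma .
\]
Its \textbf{order} is the least $\al$ with $r_{\al+1}=r_\al$.
\end{defn}

The next statements follow directly from the definitions.

\begin{fact}\label{treefacts}
\
\begin{enumerate}
\item The number $L\varphi(v)$ depends only on the values of $\varphi$ on $T_v\setminus\{v\}$. It does not change if $\varphi$ is altered on finitely many of the sets $T_{vn}$. Nor does it change if we add to $\varphi$ a \emph{negligible} function, meaning one whose absolute value exceeds any given $\epsilon>0$ at only finitely many nodes.
\item The transfinite sequence of $T_v$, viewed as a weighted tree with root $v$, is the restriction of that of $T$. It does not depend on $c(v)$.
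\item Multiplying $c$ by a positive constant multiplies each $r_\gamma$ by that constant. Also $\|r_{\gamma+1}\|\le\|r_\gamma\|+\|c\|$.
\item If $r_{\al+1}=r_\al$, then $r_\gamma=r_\al$ for all $\gamma\ge\al$.
\end{enumerate}
\end{fact}

\section{Blowing up and sewing in}\label{sew}

\subsection{Towers}
Let $\mathcal C$ be the class of continuous maps of $[0,1]$ to itself that exchange $0$ and $1$. Such maps are surjective. We extend $g\in\mathcal C$ to a continuous map $g^\sharp$ of $[-1,2]$ by
\[
g^\sharp(t)=1+t^2\ \text{ on }[-1,0],\qquad g^\sharp(t)=-(t-1)^2\ \text{ on }[1,2].
\]
This map exchanges $-1$ and $2$, and it squares the distance to $[0,1]$.

\begin{defn}
Let $F,g\in\mathcal C$. Suppose that $A_0,\dots,A_{p-1}:[-1,2]\to[0,1]$ are injective affine maps with disjoint images, and that
\[
F\circ A_i=A_{i+1}\quad(i<p-1),\qquad F\circ A_{p-1}=A_0\circ g^\sharp .
\]
Then $Y=\bigcup_iA_i([0,1])$ is a \textbf{tower} in $F$ of height $p$ over $g$. The intervals $A_i([0,1])$ are its \textbf{cells}, and $\bigcup_iA_i((-1,2))$ is its \textbf{collar}. The \textbf{copy} in $Y$ of a set $B\subset[0,1]$ is $\bigcup_iA_i(B)$.
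\end{defn}

Towers have three elementary properties.
\begin{itemize}
\item[(T1)] The map $\nu\mapsto\frac1p\sum_iA_i\nu$ is an affine homeomorphism from $M([0,1],g)$ onto $M(Y,F)$, and it divides entropy by $p$. It also divides by $p$ the entropy of a partition $\xi$, if on $Y$ we use the partition into the sets $A_i(B)$ with $B\in\xi$.
\item[(T2)] The copy in $Y$ of a tower in $g$ of height $q$ over $g'$ is a tower in $F$ of height $pq$ over $g'$.
\item[(T3)] The collar is an open neighborhood of $Y$ that has the same measure as $Y$ for every $F$-invariant measure. Indeed, its points outside $Y$ are not recurrent.
\end{itemize}

\subsection{Zigzag maps}
For odd $N\ge3$, let $Z=Z_N\in\mathcal C$ map each \emph{lap} $[\frac iN,\frac{i+1}N]$, $0\le i<N$, affinely onto $[0,1]$, decreasingly for even $i$ and increasingly for odd $i$. The laps form a generator, and the maximal entropy of an invariant measure is $\log N$. All the points $i/N$ are mapped into the $2$-cycle $\{0,1\}$, so periodic orbits of odd period avoid them.

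Let $p_1<p_2<\cdots$ be the odd primes. Let $\Theta_n$ be the finite set of orbits of least period $p_n$ on which $(Z^{p_n})'<0$.

\begin{lem}\label{closing}
For every ergodic measure $\nu$ of $Z$ there are orbits $\theta_n\in\Theta_n$, $n\in\N$, whose periodic measures converge to $\nu$. In particular, no $\Theta_n$ is empty.
\end{lem}

\begin{proof}
Let $y$ be a generic point for $\nu$, and let $p=p_n$. Form a word $i_0\dots i_{p-1}$ as follows. For $j<p-3$, let $i_j$ be the index of a lap containing $Z^jy$. Continue with the letters $0,1$. Choose the last letter in $\{0,1\}$ so that the number of even letters is odd.

The corresponding composition of inverse branches has a fixed point $x$. It satisfies $Z^px=x$, and $Z^jx$ lies in lap $i_j$. As $p$ is odd, each $Z^jx$ lies in only one lap. The word is not constant and $p$ is prime, so $x$ has least period $p$, and by the choice of the last letter its orbit belongs to $\Theta_n$. Finally, $|Z^jx-Z^jy|\le N^{j-(p-3)}$ for $j\le p-3$, which gives the convergence.
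\end{proof}

\subsection{One step of the construction}

\begin{prop}\label{step}
Let $N\ge3$ be odd, let $J\subset\N$, and let $g_n\in\mathcal C$ for $n\in J$. There exist $F\in\mathcal C$, a compact set $K$ with $F(K)\subset K$, called the \textbf{core}, and for each $n\in J$ a non-empty finite family of towers in $F$ of height $p_n$ over $g_n$, with the following properties.
\begin{enumerate}
\item The core and the towers are pairwise disjoint, and their union carries every invariant measure.
\item The core contains only countably many periodic points, and the maximum of $h$ on $M(K,F)$ is $\log N$.
\item There are finitely many non-periodic points that cut $[0,1]$ into a partition $\xi$ with $h(\nu,\xi)=h(\nu)$ for all $\nu\in M(K,F)$.
\item For each ergodic $\nu\in M(K,F)$ one can select a tower $Y_n$ from the $n$-th family, $n\in J$, so that $\nu_j\to\nu$ whenever $\nu_j\in M(Y_{n_j},F)$ and $n_j\to\infty$.
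\end{enumerate}
\end{prop}

\begin{proof}
\emph{Blowing up.} Let $Z=Z_N$ and $\Theta=\bigcup_{n\in J}\Theta_n$. Let $Q$ be the set of points whose forward orbit meets a member of $\Theta$. It is countable, it contains no point $i/N$, and $Z^{-1}(Q)=Q$. Take a probability measure $m$ on $[0,1]$ with full support whose atoms are exactly the points of $Q$. The sets
\[
I_x=\bigl[m([0,x)),\,m([0,x])\bigr],\qquad x\in[0,1],
\]
partition $[0,1]$, and $I_x$ is non-degenerate exactly when $x\in Q$. The map $\pi$ that sends $I_x$ to $x$ is a monotone surjection, so it is continuous. Let $F_0$ map each $I_x$ affinely onto $I_{Z(x)}$, with the orientation of $Z$ at $x$ when $x\in Q$. Then $F_0$ maps the $\pi$-preimage of each lap monotonically onto $[0,1]$, so $F_0\in\mathcal C$. Let $K$ be the complement of the interiors of the intervals $I_x$, $x\in Q$.

\emph{Sewing in.} For each $n\in J$ and each orbit in $\Theta_n$, choose a point $x$ of the orbit and an affine bijection $A_0:[-1,2]\to I_x$. Put $p=p_n$ and $A_i=F_0^i\circ A_0$ for $i<p$. Since the orbit reverses orientation, $F_0(A_{p-1}(t))=A_0(1-t)$. Redefine the map on the image of $A_{p-1}$ by
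\[
F(A_{p-1}(t))=A_0(g_n^\sharp(t)).
\]
This creates a tower of height $p_n$ over $g_n$, and it does not change the values at $t=-1,2$. Away from these intervals let $F=F_0$. The changes are made on disjoint intervals, and their sizes are bounded by the lengths $|I_x|$, which are summable. So $F$ is a uniform limit of continuous maps, and $F\in\mathcal C$. Clearly $\pi\circ F=Z\circ\pi$ and $F(K)\subset K$.

\emph{Property} (1). Disjointness is clear. If $x\in Q$ is not periodic, then $\{x\}$ is null for all $Z$-invariant measures, so $I_x$ is null for all $F$-invariant measures. The rest of the complement of $K$ is the union of the collars, and (T3) applies.

\emph{Properties} (2) \emph{and} (3). The map $\pi|_K$ is onto. It is two-to-one over $Q$ and one-to-one elsewhere. In particular, $K$ has only countably many periodic points. An orbit in $\Theta$ reverses orientation, so its preimage in $K$ is a \emph{single} periodic orbit. Any $\nu\in M(K,F)$ is the sum of a part carried by these periodic orbits and a part carried by the set where $\pi$ is one-to-one. Both parts are determined by $\pi\nu$, and $\pi$ preserves the entropy of both. Hence
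\begin{equation}\label{bijection}
\pi:M(K,F)\to M([0,1],Z)\ \text{ is an entropy-preserving bijection.}
\end{equation}
This proves (2). For (3), cut at the non-periodic points $\pi^{-1}(i/N)$, $0<i<N$. Up to null sets, $\xi$ is the preimage of the partition into laps, so $h(\nu,\xi)=h(\pi\nu)=h(\nu)$.

\emph{Property} (4). Apply Lemma \ref{closing} to $\pi\nu$, and let $Y_n$ be the tower lying over $\theta_n$. Let $\nu'$ be a limit point of $(\nu_j)$. Then $\pi\nu'=\pi\nu$, because $\pi\nu_j$ is the periodic measure of $\theta_{n_j}$. The interior of each $I_x$ is open and is $\nu_j$-null for large $j$, so it is $\nu'$-null. Thus $\nu'\in M(K,F)$, and $\nu'=\nu$ by \eqref{bijection}.
\end{proof}

\subsection{The map of a weighted tree}\label{treemap}
Let $(T,c)$ be a weighted tree. For $v=n_1\dots n_k$ put $P_v=p_{n_1}\cdots p_{n_k}$, with $P_\root=1$. Let $N_v$ be the least odd integer that is at least $3e^{P_vc(v)}$, and put $c^*(v)=P_v^{-1}\log N_v$. Then $0\le c^*(v)-c(v)\le P_v^{-1}\log5$. Only finitely many $P_v$ lie below a given bound, so
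\begin{equation}\label{negligible}
c^*-c\ \text{ is negligible.}
\end{equation}

By recursion from the leaves, let $f_v$ be the map given by Proposition \ref{step} for $N=N_v$, $J=\{n:vn\in T\}$ and $g_n=f_{vn}$. The \textbf{map of the tree} is $f=f_\root$.

We regard $[0,1]$ as the only $\root$-tower, with a single cell. The \textbf{$vn$-towers} are the copies, in the $v$-towers, of the towers in the $n$-th family of $f_v$. By (T2), for $v\ne\root$ the $v$-towers are finitely many disjoint towers in $f$ of height $P_v$ over $f_v$. Let $X_v$ be the union of the $v$-towers, and let $K_v$ be the union of the copies in them of the core of $f_v$.

The sets $K_v$ and $X_{vn}$, $vn\in T$, are disjoint subsets of $X_v$. By (T1) and Proposition \ref{step}(1), they carry all the invariant measures on $X_v$. So the sets $K_v$ are pairwise disjoint, and induction from the leaves gives
\begin{equation}\label{decomposition}
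\mu(X_v)=\sum_{w\in T_v}\mu(K_w)\qquad\text{for all }\mu\in M([0,1],f).
\end{equation}
In particular, every ergodic measure is carried by some $K_v$. By (T1) and Proposition \ref{step}(2), the maximum of $h$ on $M(K_v,f)$ is $c^*(v)$, and it is attained in each $v$-tower. By the variational principle, $f$ has finite topological entropy, equal to $\|c^*\|$.

\section{Computation of the transfinite sequence}\label{computation}

We keep the notation of Section \ref{treemap}. For a bounded function $\varphi$ on $T$, define a harmonic function $\av\varphi$ on $M([0,1],f)$ by
\[
\av\varphi(\mu)=\sum_{v\in T}\varphi(v)\,\mu(K_v).
\]

\begin{lem}\label{usc}
If $\varphi$ is u.s.c., then so is $\av\varphi$.
\end{lem}

\begin{proof}
If $\varphi$ is the indicator of $T_v$, then $\av\varphi(\mu)=\mu(X_v)$ by \eqref{decomposition}. This is continuous in $\mu$, since $X_v$ is closed and by (T3) always has the same measure as a fixed open set. These indicators span a dense subalgebra of $C(T)$, by the Stone--Weierstrass theorem. So $\av\varphi$ is continuous whenever $\varphi$ is. A u.s.c.\ function is a decreasing limit of continuous ones, and the lemma follows.
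\end{proof}

\begin{lem}\label{approx}
Let $\mu\in M(K_v,f)$ be ergodic, and let $w_j\in T_{vn_j}$ with $n_j\to\infty$. There are $\mu_j\in M(K_{w_j},f)$ with $h(\mu_j)=c^*(w_j)$ and $\mu_j\to\mu$.
\end{lem}

\begin{proof}
The measure $\mu$ lives on one $v$-tower, and under (T1) it corresponds to an ergodic measure $\nu$ on the core of $f_v$. Take the towers $Y_n$ given for $\nu$ by Proposition \ref{step}(4). The copy of $Y_{n_j}$ in our $v$-tower contains a $w_j$-tower, and this carries some $\mu_j\in M(K_{w_j},f)$ of entropy $c^*(w_j)$. Under (T1), $\mu_j$ corresponds to a measure on $Y_{n_j}$. Hence $\mu_j\to\mu$.
\end{proof}

\begin{lem}\label{structure}
The map $f$ has a harmonic entropy structure such that
\begin{enumerate}
\item for each $v$, we have $\tau_k=0$ on $M(K_v,f)$ for all large $k$;
\item for each $k$, we have $\tau_k=h$ on $M(K_v,f)$ for all but finitely many $v$.
\end{enumerate}
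\end{lem}

\begin{proof}
All periodic points lie in $\bigcup_vK_v$, so there are only countably many. Choose a dense sequence of non-periodic points in $(0,1)$ that includes, for every $v$, the copies in the $v$-towers of the points given for $f_v$ by Proposition \ref{step}(3). Let $\xi_k$ be the partition into intervals cut by the first $k$ points. A non-periodic point is null for every invariant measure, so $h_k=h(\cdot,\xi_k)$ is an entropy structure by Fact \ref{ES}(2).

Fix $v$. For large $k$, the partition $\xi_k$ separates the cells of the $v$-towers and uses all the points just specified for $v$. Then (1) follows from (T1) and Proposition \ref{step}(3).

Fix $k$. The nodes $v$ for which $X_v$ contains a given point lie on one branch, so they are finite in number. For all but finitely many $v$, therefore, each cell of each $v$-tower lies in a single element of $\xi_k$. Since $f$ permutes these cells, $h_k=0$ on $M(K_v,f)$.
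\end{proof}

\begin{prop}\label{formula}
Suppose that the functions $r_\gamma$ of $(T,c)$ are uniformly bounded. Then the transfinite sequence of $f$ is
\[
u_\gamma=\av{r_\gamma}.
\]
Consequently $\|u_\gamma\|=\|r_\gamma\|$ for all $\gamma$, and $\al_0(f)$ is the order of $(T,c)$.
\end{prop}

\begin{proof}
We use the entropy structure of Lemma \ref{structure} and argue by induction on $\gamma$. The case $\gamma=0$ is trivial. Suppose that $u_\gamma=\av{r_\gamma}$.

For a finite set $S\subset T$, let $c_S$ be $0$ on $S$ and $c^*$ elsewhere. By Lemma \ref{structure}(1) and harmonicity, $\tau_k\le\av{c_S}$ for large $k$. By \eqref{negligible} and Fact \ref{treefacts}(1),
\[
\env{r_\gamma+c_S}=\max\bigl(r_\gamma+c_S,\,L(r_\gamma+c)\bigr)\le r_{\gamma+1}+c_S .
\]
Lemma \ref{usc} now gives, for large $k$,
\[
\env{u_\gamma+\tau_k}\le\bigl\langle\env{r_\gamma+c_S}\bigr\rangle\le\av{r_{\gamma+1}}+\av{c_S}.
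\]
Letting $k\to\infty$ and then letting $S$ increase to $T$, we get $u_{\gamma+1}\le\av{r_{\gamma+1}}$.

Each $u_\gamma+\tau_k$ is affine, so $u_{\gamma+1}$ is concave and u.s.c. It therefore suffices to prove the reverse inequality at an ergodic measure, say $\mu\in M(K_v,f)$. Certainly $u_{\gamma+1}(\mu)\ge u_\gamma(\mu)=r_\gamma(v)$. If $L(r_\gamma+c)(v)>0$, choose $w_j\in T_{vn_j}$, with $n_j\to\infty$, along which $r_\gamma+c^*$ tends to this number. Take $\mu_j\to\mu$ from Lemma \ref{approx}. For each $k$, Lemma \ref{structure}(2) gives
\[
(u_\gamma+\tau_k)(\mu_j)=(r_\gamma+c^*)(w_j)\qquad\text{for large }j .
\]
Thus $u_{\gamma+1}(\mu)\ge L(r_\gamma+c)(v)$, and so $u_{\gamma+1}(\mu)\ge r_{\gamma+1}(v)$.

Now let $\gamma$ be a limit ordinal, and put $s=\sup_{\beta<\gamma}r_\beta$. By monotone convergence, $\sup_{\beta<\gamma}u_\beta=\av s$. Lemma \ref{usc} gives $u_\gamma\le\av{\widetilde s\,}=\av{r_\gamma}$. For the reverse inequality, $u_\gamma$ is concave and u.s.c., so we again take an ergodic $\mu\in M(K_v,f)$. Then $u_\gamma(\mu)\ge s(v)$. Lemma \ref{approx}, applied to nodes $w_j$ along which $s$ tends to $Ls(v)$, gives $u_\gamma(\mu)\ge Ls(v)$. This completes the induction.

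The last assertion holds because every $K_v$ carries an invariant measure.
\end{proof}

\section{Trees constructed by transfinite induction}\label{induction}

\begin{defn}
A weighted tree has \textbf{mass} $m$ if the root has weight $0$, every node $v$ that is not a leaf has all the children $vn$, $n\in\N$, and the weights along every path from the root to a leaf add up to $m$.
\end{defn}

\begin{lem}\label{mass}
In a tree of mass $m$ we have $r_\gamma+c\le m$ for all $\gamma$. If $r_{\gamma+1}=r_\gamma$, then $r_\gamma(\root)=m$.
\end{lem}

\begin{proof}
Let $b(v)$ be $m$ minus the sum of the weights from the root to $v$ inclusive. Then $b\ge0$, $b$ vanishes at the leaves, and $b(vn)+c(vn)=b(v)$. Hence $Lb\le L(b+c)\le b$, and induction on $\gamma$ gives $r_\gamma\le b\le m-c$. If $r_{\gamma+1}=r_\gamma$, then $r_\gamma(v)\ge\limsup_n(r_\gamma+c)(vn)$ whenever $v$ is not a leaf. Induction from the leaves gives $r_\gamma\ge b$.
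\end{proof}

\begin{lem}\label{slow}
For every countable ordinal $\al$ and every $m\in\N$, there is a tree of mass $m$ with $c\le1$ and $r_\al\le1$.
\end{lem}

\begin{proof}
We use induction on $\al$. For $\al=0$, take all sequences of length at most $m$, with weight $1$ off the root. To pass from $\al$ to $\al+1$, take a tree of mass $2m$ for $\al$, halve its weights, and use Fact \ref{treefacts}(3).

Let $\al$ be the limit of an increasing sequence $\al_j<\al$. By the induction hypothesis and scaling, there is a tree $S_j$ of mass $1$ on which $c\le1/j$ and $r_{\al_j}\le1/j$. It suffices to find, for each integer $m\ge0$, a tree of mass $m$ with $c\le1$ and with $r_\gamma\le1$ for all $\gamma<\al$, since then $r_\al\le1$ too. For $m=0$, take a single node.

Given such a tree $(T,c)$ of mass $m$, list its leaves as $\ell_1,\ell_2,\dots$. Graft $S_j$ onto $\ell_j$ by identifying its root with $\ell_j$, which keeps its weight. The result $(T',c')$ has mass $m+1$, and $c'\le1$. Let $(r'_\gamma)$ be its transfinite sequence. On $S_j$ this is the sequence of $S_j$ itself, so it is at most $1$ there by Lemma \ref{mass}. It remains to show that
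\begin{equation}\label{graft}
r'_\gamma(v)=r_\gamma(v)\qquad\text{if $\gamma<\al$ and $v\in T$ is not a leaf of $T$.}
\end{equation}

Suppose that this holds for all $\beta<\gamma$. Extend $c$ and the $r_\beta$ by zero to $T'$. For $\beta<\gamma$, the differences $r'_\beta-r_\beta$ and $c'-c$ vanish outside the trees $S_j$. On $S_j$ they lie in $[0,1/j]$ as soon as $\al_j\ge\gamma$. Any finite collection of the $S_j$ meets only finitely many of the sets $T'_{vn}$, so it does not affect $L$ at $v$. Hence
\[
L(r'_\beta+c')(v)=L(r_\beta+c)(v)\quad(\beta<\gamma),
\qquad
L\Bigl(\sup_{\beta<\gamma}r'_\beta\Bigr)(v)=L\Bigl(\sup_{\beta<\gamma}r_\beta\Bigr)(v).
\]
This gives \eqref{graft} for $\gamma$, whether $\gamma$ is a successor or a limit.
\end{proof}

\begin{prop}\label{alltrees}
For every countable ordinal $\al\ge1$ and every $a>0$, there is a weighted tree of order $\al$ with $\|r_\gamma\|=a$ for all $\gamma\ge1$.
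\end{prop}

\begin{proof}
Fix $\beta<\al$. By Lemma \ref{slow} and scaling, there is a tree $T$ of mass $a$ with $r_\beta\le a/2$. By Lemma \ref{mass}, $r_{\beta+1}\ne r_\beta$. Since there is no infinite branch, there is a node $v$ such that $r_{\beta+1}$ and $r_\beta$ differ at $v$ but agree on $T_v\setminus\{v\}$. By Fact \ref{treefacts}(1), on $T_v$ we have
\[
L(r_{\beta+1}+c)=L(r_\beta+c)\le r_{\beta+1},
\]
so $r_{\beta+2}=r_{\beta+1}$ there. Thus the weighted tree $T^\beta=T_v$ has order exactly $\beta+1$. By Lemma \ref{mass}, $r_\gamma+c\le a$ on $T^\beta$ for all $\gamma$.

Now take a new root of weight $0$. As its children take the roots of the trees $T^\beta$, one for each $\beta<\al$, and also infinitely many leaves of weight $a$. Off the root we have $r_\gamma+c\le a$, so $r_\gamma(\root)\le a$ by induction on $\gamma$. The added leaves give $r_1(\root)\ge a$. Hence $r_\gamma(\root)=a=\|r_\gamma\|$ for all $\gamma\ge1$. We have $r_{\al+1}=r_\al$ at the root, at the added leaves, and on every $T^\beta$, because $\beta+1\le\al$. On the other hand, for each $\beta<\al$ we have $r_{\beta+1}\ne r_\beta$ on $T^\beta$. So the order is $\al$.
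\end{proof}

\section{Proofs of the main results}\label{results}

\begin{thm}\label{interval}
For every countable ordinal $\al\ge1$ and every $a>0$, there is $f\in\mathcal C$ of finite entropy with $\al_0(f)=\al$ and $\|u_\al\|=a$.
\end{thm}

\begin{proof}
Apply Proposition \ref{formula} to the tree of Proposition \ref{alltrees}.
\end{proof}

Two lemmas allow us to move this map to a manifold.

\begin{lem}\label{fixed}
Let $f$ be as in Theorem \ref{interval}, and let $G$ be a continuous surjection of a compact metrizable space. Suppose that all $G$-invariant measures are carried by the union of two disjoint closed invariant sets $\Lambda$ and $E$, where $G|_\Lambda$ is conjugate to $f$ and $G|_E$ is the identity. Then $G$ has finite entropy, $\al_0(G)=\al$, and $\|u^G_\al\|=a$.
\end{lem}

\begin{proof}
Identify $G|_\Lambda$ with $f$. Every invariant measure has the form $t\mu+(1-t)\nu$, with $\mu\in M(\Lambda,G)$ and $\nu\in M(E,G)$, and its entropy is $t\,h(\mu)$. Here $t$ depends continuously on the measure, and so does $\mu$ where $t>0$. It follows that for bounded $\varphi\ge0$ on $M(\Lambda,G)$, the u.s.c.\ envelope of the function $t\varphi(\mu)$ is $t\widetilde\varphi(\mu)$. For the entropy structure of Fact \ref{ES}(4), we have $\tau_k(t\mu+(1-t)\nu)=t\,\tau_k(\mu)$. Induction on $\gamma$ now gives $u^G_\gamma(t\mu+(1-t)\nu)=t\,u^f_\gamma(\mu)$, and the lemma follows.
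\end{proof}

\begin{lem}[Brown \cite{Br}]\label{brown}
If $G$ is a uniform limit of homeomorphisms of a compact metric space $M$, then the space $\widehat M$ of its natural extension is homeomorphic to $M$.
\end{lem}

\begin{proof}
We use Baire category, after Ancel \cite{An}. The map $G$ is onto, so the coordinate projections $q_n:\widehat M\to M$ are onto. Let $\mathcal F$ be the uniform closure of the set of maps $g\circ q_n$, where $n\ge0$ and $g$ is a homeomorphism of $M$. All members of $\mathcal F$ are onto. For $\epsilon>0$, those whose fibers all have diameter less than $\epsilon$ form an open subset of $\mathcal F$, by compactness.

This subset is also dense. Indeed, $g\circ q_n=g\circ G^m\circ q_{n+m}$ is approximated by $g\circ g_1^m\circ q_{n+m}$, where $g_1$ is a homeomorphism close to $G$. The fibers of the latter map are those of $q_{n+m}$, which are uniformly small for large $m$. By Baire's theorem, some member of $\mathcal F$ is injective, and hence is a homeomorphism.
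\end{proof}

\begin{thm}\label{main}
Let $M$ be a compact manifold of dimension $d\ge1$, let $\al$ be a countable ordinal, and let $a>0$. There is a continuous surjection of $M$, of finite entropy, whose order of accumulation is $\al$ and which satisfies $\|u_\al\|=a$ if $\al\ge1$. If $d\ge2$, the map can be taken to be a homeomorphism.
\end{thm}

\begin{proof}
For $\al=0$, take the identity. For $\al\ge1$, take $f$ from Theorem \ref{interval}. We shall construct a continuous surjection $G$ of $\R^d$, a segment $\Lambda$, and a bounded open set $U\supset\Lambda$, such that
\begin{itemize}
\item $G(\Lambda)=\Lambda$, and $G|_\Lambda$ is conjugate to $f$;
\item every point of $U$ is eventually mapped into $\Lambda$;
\item $G$ is the identity outside $U$.
\end{itemize}
We then identify $\R^d$ with an open subset of $M$ and extend $G$ by the identity. The points of $U\setminus\Lambda$ are not recurrent, so Lemma \ref{fixed} applies with $E=M\setminus U$. It shows that $\al_0(G)=\al$ and $\|u^G_\al\|=a$.

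If $d=1$, let $\Lambda=[0,1]$ and $U=(-1,2)$. Put $G=f$ on $\Lambda$, $G(t)=2t+1$ on $[-1,0]$, and $G(t)=2t-2$ on $[1,2]$. This settles the case $d=1$.

Let $d\ge2$. Let $e_1,e_2$ be the first two basis vectors, and put $e=e_1+e_2$ and $\Lambda=\{xe:0\le x\le1\}$. Extend $f(x)-x$ to a continuous function $s:\R\to[-1,1]$. Choose a compactly supported function $\chi:\R^d\to[0,1]$ that equals $1$ on $\Lambda$ and has Lipschitz constant at most $1/3$. Define
\[
H(z)=z+2\chi(z)\,s(z_2)\,e_1 .
\]
On each line parallel to $e_1$, this map is strictly increasing and is the identity near infinity. So $H$ is a compactly supported homeomorphism of $\R^d$. Moreover $H(xe)=(2f(x)-x)e_1+xe_2$, and the point of $\Lambda$ nearest to this is $f(x)e$.

Let $\rho$ be the distance to $\Lambda$, and choose $R>0$ so that $\chi=0$ where $\rho\ge R$. Let
\[
\psi(t)=\min\bigl(t,\max(0,2t-2R)\bigr),\qquad t\ge0 .
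\]
Let $C$ move each point $z$ straight toward its nearest point in $\Lambda$, until its distance from $\Lambda$ is $\psi(\rho(z))$. Put $G=C\circ H$ and $U=\{\rho<2R\}$. The map $H$ preserves $\{\rho\le R\}$, and $C$ sends each point of this set to its nearest point in $\Lambda$. So $G$ maps $\{\rho\le R\}$ into $\Lambda$, and $G(xe)=f(x)e$. Where $R<\rho<2R$, the map $G$ doubles $2R-\rho$, and outside $U$ it is the identity. Thus $G$ has the three required properties.

If $\psi(t)$ is replaced by the strictly increasing function $(1-\epsilon)\psi(t)+\epsilon t$, then $C$ becomes a homeomorphism that is still the identity outside $U$. Letting $\epsilon\to0$ shows that $G$ is a uniform limit of homeomorphisms of $M$, and in particular that it is onto. By Lemma \ref{brown}, the natural extension of $G$ is conjugate to a homeomorphism of $M$. This homeomorphism has the same entropy, the same order of accumulation $\al$, and the same norm $\|u_\al\|=a$ as $G$.
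\end{proof}

\begin{rmk}
The two provisos in Theorem \ref{main} are forced, and are implicit in \cite{McG}. Since $u_0=0$, no positive norm can be prescribed when $\al=0$ (compare \cite[Remark 5.3]{McG}). A compact manifold of dimension $0$ is a finite set.
\end{rmk}

\end{document}
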